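\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\inte}{int}
\title{Realizable Symmetries of Attractors and Basin Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite group $G\leq O(n)$, we determine all pairs $H\leq K$ that occur as the symmetry groups of an attractor and of its basin boundary, both for equivariant flows and for continuous equivariant maps. For flows, $K$ must preserve the face of the mirror arrangement that contains the attractor, unless the basin is a half-space. In dimension at least three this is the only restriction on $K$, and the boundary symmetry can be made to persist under $C^1$-small equivariant perturbations. This yields open sets of polynomial vector fields whose sinks have Wada basins with prescribed symmetry. For maps, every subgroup containing an admissible attractor symmetry occurs at the boundary.
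\end{abstract}

\section{Introduction}
A finite symmetry group permutes the attractors of an equivariant system, together with their basins and basin boundaries \cite{GS2002}. Xie \cite{Xie2025} proved that a stable attractor $A$ and its basin $B(A)$ satisfy
\begin{equation}\label{eq:hierarchy}
G_A=G_{B(A)}\leq G_{\partial B(A)},
\end{equation}
and that the index of this inclusion counts the symmetric copies of the basin that have the same boundary. An index of three or more thus forces the Wada property \cite{KY1991}. That paper gives examples of flows with index one and two and of Newton maps with larger index. It leaves open which pairs $(G_A,G_{\partial B(A)})$ occur for flows or for maps.

The first member of the pair has a well-developed theory. Melbourne, Dellnitz, and Golubitsky \cite{MDG1993} found the restrictions imposed by reflections on attractors of maps. Ashwin and Melbourne \cite{AM1994} realized the admissible groups on invariant graphs, and Field, Melbourne, and Nicol \cite{FMN1996} treated diffeomorphisms and flows. Our conditions on $G_A$ alone are versions of theirs, and we borrow their use of graphs. Those constructions concern a neighborhood of the attractor, whereas the second member depends on the global dynamics.

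We solve the problem for flows and for continuous maps of $\R^n$, for every $n$ and every finite $G\leq O(n)$. The reflection hyperplanes cut $\R^n$ into faces, and an attractor of a flow lies in a single face $F$. Unless the basin is a half-space, \eqref{eq:hierarchy} extends to
\begin{equation}\label{eq:new}
G_A\leq G_{\partial B(A)}\leq G_F .
\end{equation}
For $n\geq3$ every intermediate subgroup is attained (Theorem~\ref{thm:flows}), and the boundary symmetry can be made persistent (Theorem~\ref{thm:robust}). For maps the upper bound disappears (Theorem~\ref{thm:maps}). The constructions use the canals of Yoneyama \cite{Y1917}, the creation of hyperbolicity by an isotopy as in Shub and Sullivan \cite{SS1975}, and the principle that an unstable manifold meeting all basins produces Wada points \cite{KY1991,NY1996}. The main task is to control every boundary point, including those with nontrivial isotropy.

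\section{Restrictions imposed by mirrors}\label{sec:mirrors}
Let $V=\R^n$, let $G\leq O(n)$ be finite, and write $G_S$ for the setwise stabilizer of $S\subset V$. A \emph{flow} is generated by a $C^1$ equivariant vector field whose solutions exist for all positive times. A \emph{map} is a continuous equivariant self-map of $V$. As in \cite{Xie2025}, an \emph{attractor} is a nonempty, compact, forward-invariant, Lyapunov-stable set of the form $A=\omega(x_*)$, and $B(A)$ consists of the points whose orbits approach $A$. A pair $(H,K)$ is \emph{realized} if $G_A=H$ and $G_{\partial B(A)}=K$ for some attractor.

Besides \eqref{eq:hierarchy}, we use the following facts from \cite[Lemma~1 and Theorem~2]{Xie2025}. Distinct attractors are disjoint and have disjoint basins, $gB(A)=B(gA)$, and $B(A)$ is open if $A$ attracts a neighborhood. Call a set $S$ \emph{precisely invariant} under $H$ if $HS=S$ and $gS\cap S=\varnothing$ for $g\notin H$. Thus $A$ and $B(A)$ are precisely invariant under $G_A$.

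A point is \emph{free} if its isotropy subgroup is trivial. A \emph{mirror} is the fixed hyperplane of a reflection in $G$. Two points belong to the same \emph{face} if, for each mirror, both lie on it or both lie strictly on the same side. Open faces are \emph{chambers}; when there are no reflections, $V$ is the only face. The normal subgroup $W$ generated by the reflections acts simply transitively on the chambers, an element of $W$ that preserves a face fixes it pointwise, and the walls of a chamber have linearly independent normals \cite[Chapter~1]{H1990}.

\begin{theorem}[Classification for flows]\label{thm:flows}
A pair $H\leq K\leq G$ is realized by a flow if and only if one of the following holds.
\begin{enumerate}
\item[(a)] There is a face $F$ such that $K\leq G_F$ and $H$ preserves a connected component of
\begin{equation}\label{eq:component}
F\setminus\bigcup_{g\in G\setminus H}\Fix(g).
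\end{equation}
If $\dim F=2$, we also require $H$ to be the isotropy subgroup of a point of $F$. If $n=2$, we also require $K\in\{H,G_F\}$.
\item[(b)] $K=G=H\times\langle\tau\rangle$, where $\tau$ is a reflection and $H$ fixes a normal vector of its mirror.
\end{enumerate}
Each such pair is realized by a complete $C^\infty$ flow and an attractor with open basin.
\end{theorem}

Sufficiency is proved in Section~\ref{sec:flows}. For necessity we use a planar observation. If a loop $\gamma$ has nonzero winding number about $0$, then
\begin{equation}\label{eq:winding}
\gamma\text{ meets every connected set containing points of moduli }\min|\gamma|\text{ and }\max|\gamma|.
\end{equation}
Indeed, two such points off $\gamma$ are joined radially to $0$ and to $\infty$, respectively.

\begin{proof}[Proof of necessity]
Put $B=B(A)$ and $\Gamma=\partial B$. Each mirror and each of its open sides is invariant under the flow, so $A$ lies in a closed side. If $A$ meets the mirror of $\tau$, then $\tau A=A$, and $A$ lies in the mirror. Hence $A$ lies in one face $F$, and $H\leq G_F$. The set $A$ is connected and avoids $\Fix(g)$ for $g\notin H$. It therefore lies in an $H$-invariant component $D$ of \eqref{eq:component}.

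If $D$ is convex, averaging gives a point of $D$ with isotropy exactly $H$. For $\dim F=2$, the only other possibility is that $F$ is a $G$-invariant plane and $D=F\setminus\{0\}$. Every element of $G\setminus H$ then acts on $F$ as a nontrivial rotation, so $H$ also acts by rotations. If one of these were nontrivial, a small neighborhood of $A$ in $F$ would contain a loop with nonzero winding number. By \eqref{eq:winding}, this neighborhood would meet its image under any $g\notin H$, contrary to $gA\cap A=\varnothing$. Thus $H$ is the isotropy subgroup of every point of $D$. This proves (a) when $K=H$.

Let $k\in K\setminus H$. A point of $A\cap\Gamma$ would be a limit of points of $B(kA)$, contradicting the stability of $A$. So $A\subset\inte B$, and $B$ is open and connected. If $\Gamma$ is contained in a mirror, the disjoint open sets $B$ and $kB$ must be its two sides. Then $[G:H]=2$, and (b) follows.

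Suppose that no mirror contains $\Gamma$. If a mirror contains $A$, its reflection preserves $\Gamma$, so $\Gamma$ meets both open sides. Otherwise $B$ lies in the open side containing $A$, and this is the only open side that $\Gamma$ meets. Thus $\Gamma$ determines the position of $F$ relative to every mirror, which gives $K\leq G_F$.

Finally, let $n=2$ and $K\ne H$. If $G$ contained a reflection, we would have $G=W$ and $H=G_F$. So $G$ is a rotation group, $F=V$, and $H=\{e\}$. Suppose that $g\notin K$. Since $g$ has finite order, there is a point $p\in\Gamma\setminus g\Gamma$, and $p\neq0$. Choose a polar rectangle $Q$ about $p$ so small that $KQ\cap gB=\varnothing$, and take $x\in Q\cap B$ and $y\in Q\cap kB$. Join $x$ to $y$ in $Q$ with monotone modulus, and then $y$ to $kx$ in $kB$. The images of this path under $\langle k\rangle$ form a loop with nonzero winding number. It avoids $gB$, although all its moduli are attained on $gB$. This contradicts \eqref{eq:winding}, so $K=G$.
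\end{proof}

\section{Persistent common boundaries}\label{sec:robust}
A \emph{trapping region} is a compact domain along whose smooth boundary the field points strictly inward. Corners will be rounded, which retains this transversality. An \emph{$H$-block} $(U,f)$ is a connected trapping region $U$, precisely invariant under $H$, for a smooth $H$-equivariant field $f$ defined near $U$.

\begin{theorem}[Persistent realization]\label{thm:robust}
Let $n\geq3$, let $(U,f)$ be an $H$-block with connected boundary, and let $H\leq K\leq G$. Suppose that one chamber meets all the sets $kU$, $k\in K$. Then there is a smooth, compactly supported, equivariant field $X$, equal to $f$ on $U$, with the following property. If an equivariant field $X'$ is sufficiently $C^1$-close to $X$ on a fixed large ball, the set $B'$ of points whose forward $X'$-orbits enter $U$ satisfies
\[
G_{\partial B'}=K.
\]
\end{theorem}

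\subsection{Chambers and saddles}
We repeatedly use \emph{homogeneity}. Let a finite group act freely on a manifold of dimension at least two. Take finitely many points $p_i$ in distinct orbits and points $q_i$ in distinct orbits, with $p_i$ and $q_i$ in the same component. Then a compactly supported equivariant isotopy carries each $p_i$ to $q_i$. This follows from isotopy extension in the quotient.

\begin{lemma}\label{lem:chamber}
Let $O\subset V$ be connected, open, and invariant under each reflection whose mirror it meets. If a chamber $C$ meets $O$, the set $O^\circ$ of free points of $O\cap C$ is connected. Every free point of $O$ is carried into $O^\circ$ by a product of those reflections. The same holds with $O$ replaced by the connected smooth boundary of a precisely invariant compact domain.
\end{lemma}
\begin{proof}
Join two free points by a polygonal path in $O$ that avoids all fixed spaces of codimension at least two and crosses mirrors transversally. If both ends lie in $C$, any mirror that is crossed is crossed twice. Reflect the part between two such crossings and push it off the mirror. This removes two crossings, and induction proves connectedness. If only the initial point lies in $C$, reflect the part after the first crossing instead. For a boundary, apply the result to an equivariant collar, along whose fibers isotropy and chambers are constant.
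\end{proof}

\begin{lemma}\label{lem:saddle}
The following statements hold for a $C^1$ vector field.
\begin{enumerate}
\item[(i)] If the orbit of $x$ converges to a hyperbolic equilibrium or closed orbit whose unstable manifold meets an open set $O$, then $x$ is a limit of points whose forward orbits meet $O$.
\item[(ii)] Let $\Theta$ be the union of the stable manifolds of finitely many hyperbolic equilibria of unstable dimension at least two. If $O_1,O_2$ are disjoint open sets, every $x\in\overline{O_1}\cap\overline{O_2}$ is a limit of points outside $O_1\cup O_2\cup\Theta$.
\item[(iii)] Suppose that the maximal invariant subset of a compact set $Q$ has a chain recurrent set consisting of finitely many hyperbolic equilibria and closed orbits. For every $C^1$-close field, a forward orbit that stays in $Q$ converges to the continuation of one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
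Part (i) follows from the inclination lemma \cite{R1999}. For (ii), take $p\in O_1\setminus\Theta$ near $x$. Since $\Theta$ is a countable union of $C^1$ discs of codimension at least two, the lines through $p$ that meet $\Theta$ cover a null set. Some short segment from $p$ to $O_2$ therefore avoids $\Theta$, and it is not covered by $O_1\cup O_2$. For (iii), limit sets are connected and internally chain recurrent, and their Hausdorff limits as the perturbation tends to zero are internally chain recurrent for the original field. Each limit set therefore lies in a small isolating neighborhood of one of the hyperbolic orbits.
\end{proof}

\subsection{A Wada flow in a ball}
\begin{lemma}\label{lem:core}
For $n\geq3$ and $m\geq2$, there is a smooth field $Y$ with a trapping $n$-ball $Z$ and disjoint trapping $n$-balls $D_1,\ldots,D_m\subset\inte Z$ such that:
\begin{enumerate}
\item[(i)] each $D_j$ is entered by an orbit from $\partial Z$;
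\item[(ii)] for every field $Y'$ sufficiently $C^1$-close to $Y$, a point of $\inte Z$ whose orbit enters none of the $D_j$ is, for each $j$, a limit of points whose orbits enter $D_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use coordinates $(w,u,z)\in\C\times\R\times\R^{n-3}$, with $w=re^{i\theta}$, and begin with
\begin{equation}\label{eq:base}
\dot w=iw+\lambda(1-|w|^2)w,\qquad \dot u=-\lambda\sin2\pi u,\qquad \dot z=-\lambda z .
\end{equation}
For every $\lambda>0$, the boxes
\[
Z=\{r\leq3,\ \tfrac34\leq u\leq m+\tfrac14,\ |z|\leq2\},\qquad
D_j=\{r\leq2,\ |u-j|\leq\tfrac18,\ |z|\leq1\}
\]
are trapping. Round their corners symmetrically in $\theta$. Put $c_i=i+\frac12$ for $1\leq i<m$, and let
\[
\Pi=Z\cap\{\theta=0,\ r>0\},\qquad \ell=\Pi\cap\{r=1,\ z=0\}.
\]

The set $\inte\Pi\setminus\bigcup D_j$ is connected and has dimension at least two. By homogeneity, there is an isotopy with compact support in this set whose final map $\psi$ has the following property. For all $i,j$, some $a_{ij}\in\ell$ satisfies
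\[
|u(a_{ij})-c_i|<\tfrac14,\qquad |u(\psi(a_{ij}))-j|<\tfrac18 .
\]
After a small perturbation, $\psi|_\ell$ is also transverse to the hyperplanes $u=c_i$. Choose $r_0\in(0,1)$ so that the support lies in $\{r>r_0\}$, and set $\Pi_0=\Pi\cap\{r\geq r_0\}$.

By compactness there are $\delta\in(0,\frac18)$, $c>0$, and a neighborhood $N$ of $\ell$ such that, if $p\in N$ and $|u(\psi(p))-c_i|\leq2\delta$ for some $i$, then
\begin{equation}\label{eq:transverse}
|\partial_u(u\circ\psi)(p)|\geq c,\qquad \dist(u(p),\mathbb Z)\geq\tfrac1{10}.
\end{equation}
The second inequality holds because $\psi$ is the identity on the $D_j$.

Write $y=(r,z)$. The return map of \eqref{eq:base} on $\Pi_0$ is $(y,u)\mapsto(a_\lambda(y),b_\lambda(u))$. Here $a_\lambda\to(1,0)$ in $C^1$ as $\lambda\to\infty$, and
\begin{equation}\label{eq:tan}
\tan\pi(b_\lambda(u)-c_i)=e^{4\pi^2\lambda}\tan\pi(u-c_i),\qquad |u-c_i|<\tfrac12 .
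\end{equation}
Set $P=\psi\circ(a_\lambda,b_\lambda)$, $R_i=\Pi_0\cap\{|u-c_i|\leq\delta\}$, $R=\bigcup R_i$, and $\kappa=8c^{-1}\max\|D\psi\|$. For large $\lambda$:
\begin{enumerate}
\item[(1)] every point of $\Pi_0$ with $|u-j|\leq\frac12-\frac\delta2$ enters $\inte D_j$ within half a turn;
\item[(2)] on $R\cap P^{-1}(R)$, the derivative $DP$ maps the cone $|dy|\leq\kappa|du|$ strictly into itself and multiplies $|du|$ by more than $4$;
\item[(3)] for all $i,j$ there is $u_{ij}$ with $|u_{ij}-c_i|<\delta$ and $P(\Pi_0\cap\{u=u_{ij}\})\subset\{|u-j|<\frac14\}$.
\end{enumerate}
Property (1) follows from \eqref{eq:base}. For (2), equations \eqref{eq:transverse} and \eqref{eq:tan} give $b_\lambda'\geq e^{4\pi^2\lambda}\sin^2(\pi/10)$ at the points concerned. The derivative of $(a_\lambda,b_\lambda)$ thus sends a cone vector to $b_\lambda'\,du\,(\partial_u+o(1))$. Applying $D\psi$ gives a vector of norm at most $2\|D\psi\|b_\lambda'|du|$ whose $u$-component has size at least $\frac c2b_\lambda'|du|$. For (3), take $u_{ij}=b_\lambda^{-1}(u(a_{ij}))$. Fix such a $\lambda$. Properties (2) and (3) persist under $C^1$-small changes of $P$.

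Let $\zeta_s$, $0\leq s\leq1$, generate the isotopy, with $\zeta_s=0$ for $s$ near $0$ and $1$. Add the field $\eta^{-1}\zeta_{(\theta-2\pi+\eta)/\eta}$ to \eqref{eq:base} in the sector $2\pi-\eta<\theta<2\pi$. Rescaling time in this sector shows that the return map converges to $P$ in $C^1$ as $\eta\to0$. For small $\eta$ we obtain a field $Y$ satisfying (1)--(3), for which $Z$, the $D_j$, and $Z\cap\{r\geq r_0\}$ are trapping. Property (1) gives (i). All these properties persist for $Y'$, whose return map we denote by $P'$.

Consider an orbit that avoids the $D_j$ and meets $\Pi_0$, at successive interior points $x_0,x_1,\ldots$. By (1), $|u(x_\nu)-c_{i_\nu}|<\delta/2$ for some $i_\nu$. Start with an arbitrarily short $u$-segment centered at $x_0$. At each step apply $P'$ and retain the component in $R_{i_\nu}$ that contains $x_\nu$. By (2), these curves are graphs over $u$, and the $u$-length on each side of $x_\nu$ at least quadruples until that side reaches an edge of the strip. The distance from $x_\nu$ to either edge lies between $\delta/2$ and $3\delta/2$, so that side also reaches an edge at every later step. Eventually a curve crosses a whole strip. By (3) and (1), it contains points that enter each $D_j$. This proves (ii) for such an orbit.

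Any other orbit avoiding the $D_j$ stays in $Z\cap\{r\leq r_0\}\setminus\bigcup\inte D_j$. The maximal $Y$-invariant subset there consists of the hyperbolic equilibria $(0,c_i,0)$. Their unstable manifolds have dimension three and enter both $D_i$ and $D_{i+1}$. By Lemma~\ref{lem:saddle}(iii), the orbit converges to the continuation of one of these equilibria. Apply parts (i) and (ii) of that lemma, with $O_1$ the set of points entering $D_i$ and $O_2$ the set of points entering one of the other balls. The initial point is then a limit of points of the kind already treated.
\end{proof}

\subsection{Joining and enclosing the basins}
\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $U^+$ be a slightly larger block, obtained by flowing $\partial U$ backward. If $K=H$, extend $f$ equivariantly so that it points outward on the boundary of a still larger precisely invariant domain. This domain contains the nonempty $H$-invariant set $\partial B'$, so $G_{\partial B'}=H$. This argument works in every dimension.

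Now let $m=[K:H]\geq2$, choose representatives $k_1,\ldots,k_m$ of $K/H$, and let $C$ be the given chamber. Extend $f$ equivariantly to a neighborhood of $GU^+$.

\emph{Step 1: joining.} Since $\partial U^+$ is connected, so is $O=V\setminus GU^+$. The set $O^\circ$ is connected by Lemma~\ref{lem:chamber}. Place in it a small copy of the ball $Z$ with its field $Y$, disjoint from its other $G$-images. For each $j$, choose a point of $\partial Z$ whose orbit enters $D_j$. Join it through $O^\circ\setminus GZ$ to a free point of $C\cap k_j\partial U^+$ by a smooth arc whose ends follow the existing orbits. Since $n\geq3$, general position in the quotient makes all $G$-images of these arcs embedded and disjoint.

Extend the field near each arc so that the arc lies in the one-dimensional unstable manifold of a linear saddle at its midpoint. Prolong the $j$th arc along its orbit until it reaches $D_j$. The prolonged arc has an arbitrarily thin tube $T_j$ along whose side the field points inward: take a cylinder near the saddle and continue it through flow boxes with slowly increasing radius. After equivariant extension, we obtain trapping regions
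\[
U^*=U^+\cup\bigcup_{j=1}^m Hk_j^{-1}(T_j\cup D_j),\qquad M=KU^*\cup KZ .
\]
They are precisely invariant under $H$ and $K$, respectively, and $D_j\subset k_jU^*$. The ball $Z$ is joined to every $k_jU^+$, so $S=\partial M$ is connected. Orbits in the rounded corners of $M$ enter $KU^*\cup KZ$.

The region $U^*$ arises from $U^+$ by attaching disjoint fingers, freely permuted by $H$. Hence $U^*\setminus\inte U$ is equivariantly diffeomorphic to $\partial U\times[0,1]$. Replace the field there by an equivariant field transverse to the slices and unchanged near both ends, and do the same on the $G$-images. Every orbit in $U^*$ now enters $U$. Let $E_j$ be the interior in $S$ of $S\cap k_jU^*$. Each $E_j$ meets $C$, and $K$ permutes these sets.

\emph{Step 2: a flow on $S$.} The nonfree points form a closed nowhere dense subset of $S$. Choose a smooth $K$-invariant function that is negative on this subset and has integral zero. It is the Laplacian of an invariant function $h$. Invariant Morse functions are $C^2$-dense \cite{W1969}, so we may assume that $h$ is Morse and still has negative Laplacian at all nonfree points. Every local minimum of $h$ is therefore free.

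Near each minimum, use Morse coordinates $(w,z)\in\C\times\R^{n-3}$ and replace $-\nabla h$ equivariantly by
\[
\dot w=iw+(\varepsilon^2-|w|^2)w,\qquad \dot z=-z,
\]
interpolating where both fields decrease $h$. The chain recurrent set of the resulting field $\xi$ consists of finitely many hyperbolic equilibria, none of them a sink, and finitely many hyperbolic attracting closed orbits. By Lemma~\ref{lem:chamber}, each $K$-orbit of closed orbits has a representative in the connected set $S^\circ$. By homogeneity, we can move $m$ points of each representative into $E_1,\ldots,E_m$. After this equivariant conjugation, every closed orbit of $\xi$ meets every $E_j$.

Attach a thin equivariant collar $S\times[0,2]$ outside $M$, with coordinates in which the existing field is $-\partial_s$ near $s=0$. On it put
\[
X=\chi(s)\xi+v(s)\partial_s .
\]
Here $\chi=0$ and $v=-1$ near $s=0$, while $\chi=1$ and $v=s-1$ near $s=1$, and $v$ vanishes nowhere else. The region $\Omega=M\cup(S\times[0,2])$ is precisely invariant under $K$, and $X$ points outward along $\partial\Omega$. Extend $X$ to an equivariant field with compact support.

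The maximal invariant set in the collar is $S\times\{1\}$. The unstable manifold of each closed orbit in it enters every $\inte k_jU$. The unstable manifold of each equilibrium has dimension at least two, enters $\inte M$, and also leaves $\Omega$. These properties persist for $X'$.

\emph{Step 3: the boundary.} No $X'$-orbit enters $\Omega$ from outside. Let $\Lambda$ be the set of points whose forward orbits stay in $\Omega$ and never enter $KU$. The complement of $\Lambda$ is the disjoint union of the open sets $k_jB'$ and the open set $O_1$ of points whose orbits meet $V\setminus\Omega$. Thus $\partial(k_jB')\subset\Lambda$. We show that every $x\in\Lambda$ lies in each $\overline{k_jB'}$.

Suppose first that the orbit of $x$ enters $M$. It avoids $KU^*$, so by symmetry we may assume that it enters $\inte Z$. On $Z$, put $Y'=Y+(X'-X)$. This field is close to $Y$ and equals $X'$ outside $KU^*$. The disjoint sets $Z\cap k_jU^*$ are forward invariant under $Y'$. Consequently, a point whose $Y'$-orbit enters $D_j$ belongs to $k_jB'$, and Lemma~\ref{lem:core}(ii) gives the claim.

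Otherwise the orbit stays in the collar. By Lemma~\ref{lem:saddle}(iii), it converges to the continuation of a closed orbit or an equilibrium. For a closed orbit, Lemma~\ref{lem:saddle}(i) gives the claim. For an equilibrium, it shows that $x$ lies in the closures of both $O_1$ and the set $O_2$ of points entering $\inte M$. By Lemma~\ref{lem:saddle}(ii), $x$ is then a limit of points whose orbits stay in the collar and converge to closed orbits. The claim follows again.

Hence $\partial B'=\Lambda$. This nonempty set is $K$-invariant and lies in $\Omega$, so its stabilizer is exactly $K$.
\end{proof}

\begin{corollary}[Prescribed attractors and polynomial fields]\label{cor:poly}
Let $n\geq3$, and let $A$ be an attractor of a smooth flow that attracts a neighborhood and does not separate $V$. Let $F$ be its face, and let $G_A\leq K\leq G_F$. The field can be changed outside a neighborhood of $GA$ so that $G_{\partial B(A)}=K$.

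If $A$ is a hyperbolic basic set, such as a hyperbolic sink or attracting closed orbit, then for some $d$ the pair $(G_A,K)$ is realized on a nonempty open set of equivariant polynomial fields of degree at most $d$.
\end{corollary}
\begin{proof}
An asymptotically stable compact set has a smooth strict Lyapunov function \cite{Wi1969}. Average it over $G_A$. A small sublevel set is then a block $U$ with $\inte U\setminus A\cong\partial U\times\R$. The Mayer--Vietoris sequence of $V=\inte U\cup(V\setminus A)$ shows that $\partial U$ is connected. A chamber whose closure contains $F$ meets every $kU$, so Theorem~\ref{thm:robust} applies.

Approximate $X$ in $C^1$ on the large ball by a polynomial field, and average over $G$. Subtract $\varepsilon|x|^{2N}x$, with $2N+1$ above its degree and $\varepsilon$ small. All nearby fields of degree at most $2N+1$ are forward complete. By structural stability of hyperbolic basic sets \cite{R1999}, their maximal invariant set in $U$ is transitive. It is an attractor with stabilizer $G_A$ and basin $B'$.
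\end{proof}

\section{Realization by flows}\label{sec:flows}
We first construct supports for the attractors, following the graph method of \cite{AM1994}.

\begin{lemma}\label{lem:circles}
Let $E$ be a linear subspace or the unit sphere of $V$, with $\dim E\geq3$. Let $D\subset E$ be nonempty, connected, relatively open, $H$-invariant, and disjoint from $\Fix(g)$ for all $g\notin H$. Then $D$ contains a connected finite union $A$ of round circles that is precisely invariant under $H$. If $D$ contains free points, each circle can be chosen to pass through one.
\end{lemma}
\begin{proof}
Join a point of $D$ to its $H$-images by paths in $D$. On a compact neighborhood of these paths in $D$, we have $|gx-x|>\delta$ for some $\delta>0$ and all $g\notin H$. Subdivide and perturb the paths. This gives points $x_i$ in distinct $G$-orbits, free if free points exist, and finitely many pairs $\{x_i,hx_j\}$ whose $H$-images are the edges of a connected graph. We may assume that each pair lies on circles of diameter less than $\delta$ in this neighborhood.

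The finite set $Q=\{gx_i:g\notin H\}$ contains no vertex. Choose such a circle for each pair in turn, avoiding $Q$ and the images under $G\setminus H$ of the earlier circles. Those images contain no vertex, because the earlier circles avoid $Q$. The choice is possible since the circles through two points form a manifold of dimension $\dim E-1\geq2$, and a third point lies on at most one of them. Each circle misses its own images under $G\setminus H$, by the choice of $\delta$. Let $A$ be the union of the $H$-images of the chosen circles.
\end{proof}

A precisely invariant finite union $A$ of circles or points is the zero set of a proper $H$-invariant polynomial $\phi\geq0$. A polynomial has finitely many critical values. For small $\varepsilon$, the set
\begin{equation}\label{eq:tube}
U=\{\phi\leq\varepsilon\}
\end{equation}
is therefore precisely invariant, and the gradient lines identify $U\setminus A$ equivariantly with $\partial U\times(0,\varepsilon]$. By the \L ojasiewicz inequality \cite{L1984}, the flow of $-\nabla\phi$ gives an equivariant deformation retraction $\pi:U\to A$. If $A$ is connected and $n\geq3$, then $\inte U\setminus A$ is connected, and hence so is $\partial U$.

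We also use the standard fact that a smooth field on an open set can be multiplied by a positive function so that its extension by zero is smooth and bounded. Averaging the function preserves equivariance.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:flows}]
In case (b), let $u$ be the coordinate normal to the mirror and $y$ the component in it. As in \cite{Xie2025}, take $\dot u=u(1-u^2)/(1+u^2)$ and $\dot y=-y$.

In case (a), we first construct an $H$-block all of whose orbits approach an attractor $A\subset F$. If $\dim F\leq2$, then $H=G_a$ for some $a\in F$; for $\dim F\leq1$ this follows from convexity. Take $A=\{a\}$, a small ball about $a$, and the field $a-x$.

If $\dim F\geq3$, apply Lemma~\ref{lem:circles} to the given component of \eqref{eq:component}, and take $U$ as in \eqref{eq:tube}. Choose a chamber $C$ with $F\subset\overline C$. There are free points $(y_j,s_j)$ of $C\cap(\inte U\setminus A)$, with $s_j$ strictly decreasing to $0$, whose set of accumulation points is $A$. By Lemma~\ref{lem:chamber}, there is a smooth path $y(s)$ of free points of $\partial U$ with $y(s_j)=y_j$. The $H$-images of the curve $(y(s),s)$ are disjoint. By a partition of unity, they are orbits of an equivariant field on $U\setminus A$ whose $s$-component is $-1$. Slow this field down so that it extends by zero to $A$. Then $\phi$ is a strict Lyapunov function, and the curve has $\omega$-limit set $A$.

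For $n\geq3$, the block has connected boundary, and a chamber whose closure contains $F$ meets every $kU$. Theorem~\ref{thm:robust} therefore realizes $(H,K)$. For $K=H$, the first paragraph of its proof applies in every dimension.

The only remaining case is $n=2$, with $G$ a rotation group, $H=\{e\}$, and $K=G$. Here we dig canals equivariantly. Let $O_1,O_2,\ldots$ be a base of open sets of $\C$. We construct closed smooth discs $D_i\subset\C\setminus\{0\}$, each disjoint from its nontrivial rotations, with $D_{i-1}\subset\inte D_i$. Start with a small disc $D_0$, and enlarge $D_{i-1}$ slightly to $D'$. If $O_i\subset GD_{i-1}$, put $D_i=D'$. Otherwise, apply homogeneity in the connected set $\C\setminus(\{0\}\cup GD_{i-1})$ to move points of $\inte D'\setminus D_{i-1}$ into all the sets $gO_i$, and let $D_i$ be the image of $D'$.

The domain $B=\bigcup D_i$ is simply connected and disjoint from its nontrivial rotations. A point of $\partial B$ lies outside $GB$, so each of its basic neighborhoods meets every $gB$. Thus $\partial B$ is $G$-invariant. Transport the field $-x$ to $B$ by a diffeomorphism $\R^2\to B$, slow it down, extend it by zero, and sum its $G$-images. The resulting sink has basin $B$.
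\end{proof}

\begin{corollary}[Multiplicity for flows]\label{cor:index}
Except in case (b) of Theorem~\ref{thm:flows}, the multiplicity $[K:H]$ of a flow divides $[G:W]$. The value $[G:W]$ is attained.
\end{corollary}
\begin{proof}
In case (a), $K\cap W$ fixes $F$ pointwise and so lies in $H$. Hence $[K:H]$ divides $[K:K\cap W]$, which divides $[G:W]$. For a chamber $F$, the pair $(\{e\},G_F)$ satisfies (a), and $|G_F|=[G:W]$.
\end{proof}

\section{Realization by maps}\label{sec:maps}
For $\Delta\leq G$, let $L_\Delta$ be the union of the mirrors of the reflections outside $\Delta$. By \cite{MDG1993} and \cite[Chapter~9]{GS2002}, the stabilizer $H$ of an attractor of a map has a normal subgroup $\Delta$ such that
\begin{equation}\label{eq:MDG}
H/\Delta\text{ is cyclic and }\Delta\text{ preserves a component }C\text{ of }V\setminus L_\Delta .
\end{equation}

\begin{theorem}[Classification for maps]\label{thm:maps}
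A pair $H\leq K\leq G$ is realized by a map if and only if $H$ satisfies \eqref{eq:MDG}. The attractor can be chosen to have an open basin.
\end{theorem}

\begin{lemma}\label{lem:cone}
Let $H\ne G$, and let $A$ be a finite union of circles or points in the unit sphere, precisely invariant under $H$. Suppose that a continuous $H$-equivariant map $f:A\to A$ has an orbit with $\omega$-limit set $A$. Then every pair $(H,K)$ with $H\leq K\leq G$ is realized by a map, with open basin.
\end{lemma}
\begin{proof}
Choose precisely invariant neighborhoods $N\subset N'$ of $A$ in the sphere, with $N$ compact, $N'$ open, and the retraction $\pi$ defined on $N$. Put
\[
P_0=\{sy:0\leq s\leq2,\ y\in N\},\qquad \Omega=\{sy:s>0,\ y\in KN'\}.
\]
Let $k_1,\ldots,k_m$ represent $K/H$, and let $O_1,O_2,\ldots$ be a base of open sets of $V$. We choose compact \emph{pieces} inductively, starting with the sets $gP_0$. At step $i$, if the existing pieces do not cover $O_i\cap\Omega$, choose closed balls $P_{i1},\ldots,P_{im}$ of free points in the uncovered part, with all their $G$-images disjoint. Add these images as pieces. The open set
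\[
B=\inte P_0\cup\bigcup_{i,j}Hk_j^{-1}\inte P_{ij}\subset\Omega
\]
is precisely invariant under $H$.

A nonzero point $x\in\partial B$ lies in at most one piece and in the interior of none. If it lies in a piece, then $x\in\Omega$; in any case $x\in\overline\Omega$. For each $O_i\ni x$, the finitely many pieces present at step $i$ therefore fail to cover $O_i\cap\Omega$. So $O_i$ meets every $k_jB$. The origin also lies in every $\partial(k_jB)$, and hence $\partial B$ is $K$-invariant. It lies in $\overline\Omega$ and contains $2A\subset\Omega$. Since $\Omega$ is precisely invariant under $K$, we get $G_{\partial B}=K$.

Define an $H$-equivariant map $\rho:B\to A$ by $\rho(x)=\pi(x/|x|)$ on $\inte P_0$ and by a constant on each ball. Put $\beta(x)=\min\{1,L\dist(x,V\setminus B)\}$. For large $L$, we have $\beta=1$ near $A$ and $\beta(sa)\geq\min\{1,2s\}$ for $a\in A$ and $0<s\leq1$. Set
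\[
\Psi(gx)=\beta(x)\,g f(\rho(x))\quad(x\in B,\ g\in G),\qquad \Psi=0\text{ off }GB .
\]
This is a continuous equivariant map. It equals $f$ on $A$ and sends a neighborhood of $A$ into $A$, so $A$ is an attractor. A point of $B$ is sent to some $sa$, after which the modulus at least doubles until the orbit reaches $A$. Points outside $GB$ are sent to the fixed point $0$. The basin of $A$ is therefore $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Only sufficiency remains. If $H=G$, take the zero map. Otherwise, let $\sigma\Delta$ generate $H/\Delta$.

\emph{Periodic orbits.} If $\Delta=G_a$ for a unit vector $a$, apply Lemma~\ref{lem:cone} to $A=Ha$ and $f(ha)=h\sigma a$. In particular, this covers every cyclic $H$.

\emph{Dimension at least four.} Let $D$ consist of the unit vectors in $C$ that lie in no fixed space of codimension at least two. This set is connected, and the isotropy of each of its points is trivial or generated by a reflection in $\Delta$. Lemma~\ref{lem:circles}, applied to $\Delta$, gives a connected union $A_0$ of circles through free points. Make $A_0$ a $\Delta$-invariant graph whose vertices include its finitely many nonfree points. Then $\Delta$ permutes the edges freely.

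The graph $\sigma A_0$ is connected and $\Delta$-invariant, so it meets the mirror of every reflection in $\Delta$. We can therefore map the vertices of $A_0$ equivariantly to vertices of $\sigma A_0$. Give all edges length one. Map one edge from each orbit, at constant speed, along an edge path that traverses every edge of $\sigma A_0$ at least twice. Extend this map $H$-equivariantly to $A=HA_0$. By expansion, some iterate of any interval contains an edge, and the next iterate contains a component of $A$. The components are permuted cyclically. Thus $f$ is topologically transitive, and Lemma~\ref{lem:cone} applies.

\emph{Reduction in dimension at most three.} We show that either the periodic case applies, for some choice of $\Delta$, or $n=3$ and $W\leq H$. If $W\leq\Delta$ and $n\leq2$, then $H\neq G$ forces $G$ to be a cyclic rotation group. So assume $W\not\leq\Delta$. Then $C$ is a convex cone not containing $0$, and $\Delta$ fixes a unit vector $a\in C$. Every reflection in $G_a$ belongs to $\Delta$. If $G_a$ is generated by reflections, then $\Delta=G_a$.

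Otherwise $n=3$ and $G_a$ is a cyclic rotation group. The cases $\Delta=\{e\}$ and $\Delta=G_a$ are periodic, so assume $|G_a|\geq4$. The group $G_a$ permutes the inward normals of the chamber containing $a$. There are at most three of these, so they all lie on the rotation axis. Hence $G$ has exactly one reflection $\tau$, and $G=G_a\times\langle\tau\rangle$. Either $\tau\in H$ or $H$ is cyclic, as required.

\emph{The case $n=3$ and $W\leq H$.} Apply Lemma~\ref{lem:circles} to the connected set $V\setminus\bigcup_{g\notin H}\Fix(g)$, and regard $A$ as a graph with freely permuted edges. Map one edge $\alpha$ from each orbit along $\alpha\gamma\gamma^{-1}$, where $\gamma$ is an edge path through all of $A$. The equivariant extension $f$ is transitive, as above, and is equivariantly homotopic to the identity.

The set $U$ of \eqref{eq:tube} is a block for $-\nabla\phi$ with connected boundary. Each $kU$ is $W$-invariant and so meets every chamber. Let $\Phi_1$ be the time-one map of the field supplied by Theorem~\ref{thm:robust}. It fixes $A$ pointwise and sends $U$ into $U'=\{\phi\leq\varepsilon'\}$ for some $\varepsilon'<\varepsilon$. Since $f\circ\pi$ is equivariantly homotopic to the identity within $U$, there is a $G$-equivariant map $\rho$ that equals $f\circ\pi$ on $U'$, sends $U$ into $U$, and is the identity off $GU$. The map $\Psi=\Phi_1\circ\rho$ satisfies $\Psi|_A=f$, $\Psi(U)\subset U'$, and $\Psi(U')\subset A$. Thus $A$ is an attractor. Its basin is the set of points that enter $U$ under the flow, and the boundary of that set has stabilizer $K$.
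\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Reflection groups}
Suppose that $G=W$ and that no reflection is central. Corollary~\ref{cor:index} gives $K=H$ for every flow. This covers the planar dihedral groups $D_d$ with $d\geq3$, and the group $S_n$ permuting the coordinates of $\R^n$ with $n\geq3$. In particular, the multiplicity one found for the four-well flow in \cite{Xie2025} is forced by its symmetry, and the pair $(D_1,D_d)$ of the Newton maps studied there occurs for no planar flow. For maps, Theorem~\ref{thm:maps} realizes $(\{e\},K)$ for every $K\leq G$.

\subsection{Three Wada basins in an octant}
Let $G=C_2^3\rtimes C_3$ act on $\R^3$ by sign changes and cyclic permutations. Apart from the origin, the only faces preserved by an element of order three are the open octants. Up to conjugacy, the only pair with $H\ne K$ realized by a flow is therefore $(\{e\},C_3)$. By Corollary~\ref{cor:poly}, it occurs on an open set of polynomial fields, each having three hyperbolic sinks in the positive octant with a common basin boundary.

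\subsection{Groups without reflections}
If $G$ has no reflections and $n\geq3$, then $F=V$ and the set \eqref{eq:component} is connected. Every pair $H\leq K\leq G$ is realized by a flow. For example, all nine pairs occur for the group $C_6$ generated by $-I$ and a cyclic permutation, which acts on the Thomas system \cite{T1999}. The dimension matters: for the group $C_4$ of quarter turns, the pair $(\{e\},C_2)$ occurs in $\R^3$ but for no planar flow.

\section{Conclusion and outlook}
Theorems~\ref{thm:flows} and~\ref{thm:maps} give all realizable pairs of attractor and boundary stabilizers for finite orthogonal actions. For flows, the face containing the attractor bounds the boundary symmetry, with one exception for half-spaces. For maps, the attractor stabilizer is the only constraint. From dimension three onward, the boundary symmetries allowed by \eqref{eq:new} can be made persistent.

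Our polynomial realization requires a hyperbolic attractor with the given stabilizer, and it gives no bound on the degree. It would be useful to find the least degree needed for a given pair. The classification for diffeomorphisms, which may exchange chambers and have disconnected basins, also remains to be carried out.

\begin{thebibliography}{15}
\bibitem{GS2002}
M. Golubitsky and I. Stewart, \emph{The Symmetry Perspective}, Progress in Mathematics, vol.~200, Birkh\"auser, Basel, 2002.

\bibitem{Xie2025}
X. Xie, Symmetry transfer to basins and enhancement at basin boundaries, arXiv:2509.11403.

\bibitem{KY1991}
J. Kennedy and J.~A. Yorke, Basins of Wada, \emph{Physica D} \textbf{51} (1991), 213--225.

\bibitem{MDG1993}
I. Melbourne, M. Dellnitz, and M. Golubitsky, The structure of symmetric attractors, \emph{Archive for Rational Mechanics and Analysis} \textbf{123} (1993), 75--98.

\bibitem{AM1994}
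P. Ashwin and I. Melbourne, Symmetry groups of attractors, \emph{Archive for Rational Mechanics and Analysis} \textbf{126} (1994), 59--78.

\bibitem{FMN1996}
M. Field, I. Melbourne, and M. Nicol, Symmetric attractors for diffeomorphisms and flows, \emph{Proceedings of the London Mathematical Society} \textbf{72} (1996), 657--696.

\bibitem{Y1917}
K. Yoneyama, Theory of continuous set of points, \emph{T\^ohoku Mathematical Journal} \textbf{12} (1917), 43--158.

\bibitem{SS1975}
M. Shub and D. Sullivan, Homology theory and dynamical systems, \emph{Topology} \textbf{14} (1975), 109--132.

\bibitem{NY1996}
H.~E. Nusse and J.~A. Yorke, Wada basin boundaries and basin cells, \emph{Physica D} \textbf{90} (1996), 242--261.

\bibitem{H1990}
J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{R1999}
C. Robinson, \emph{Dynamical Systems: Stability, Symbolic Dynamics, and Chaos}, 2nd ed., CRC Press, Boca Raton, 1999.

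\bibitem{W1969}
A.~G. Wasserman, Equivariant differential topology, \emph{Topology} \textbf{8} (1969), 127--150.

\bibitem{Wi1969}
F.~W. Wilson, Smoothing derivatives of functions and applications, \emph{Transactions of the American Mathematical Society} \textbf{139} (1969), 413--428.

\bibitem{L1984}
S. \L ojasiewicz, Sur les trajectoires du gradient d'une fonction analytique, \emph{Seminari di Geometria 1982--1983}, Universit\`a di Bologna, 1984, 115--117.

\bibitem{T1999}
R. Thomas, Deterministic chaos seen in terms of feedback circuits: Analysis, synthesis, ``labyrinth chaos'', \emph{International Journal of Bifurcation and Chaos} \textbf{9} (1999), 1889--1905.
\end{thebibliography}
\end{document}
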